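# A short proof of the Karczmarz–Sankowski theorem on fully dynamic shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karczmarz and Sankowski gave a deterministic fully dynamic exact distance oracle for real-weighted digraphs with $\tilde O(mn^{4/5})$ worst-case update time, $\tilde O(n^{4/5})$ query time and $\tilde O(n^2)$ space. We give a short, complete proof of their theorem, including negative cycles and path reporting. Their two most technical components are a hitting-set algorithm based on top trees and a recursive compression of hop-bounded paths. We replace each by one use of the pigeonhole principle. The space bound improves to $O(n^2)$.

## 1. Introduction

Let $G$ be a digraph with real edge weights on a fixed set $V$ of $n\ge 2$ vertices. A *vertex update* changes the edges incident with one vertex arbitrarily. In update bounds, $m$ is the current number of edges, taken as the larger of the counts just before and just after the update.

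**Theorem 1.** *There is a deterministic data structure that maintains $G$ under vertex updates in $\tilde O(mn^{4/5})$ worst-case time per update and $O(n^2)$ space. Updates may create and destroy negative cycles. Whenever $G$ has no negative cycle, the structure answers any $s,t$-distance query in $\tilde O(n^{4/5})$ time. It can then report a corresponding shortest path $P$ in $O(|P|)$ time.*

### Previous work

With $\tilde O(n^2)$ space, this is the main theorem of Karczmarz and Sankowski [1, Theorem 1.1]. To my knowledge, their bounds have not been improved and theirs is the only previous proof.

The whole distance matrix can be maintained in $\tilde O(n^2)$ amortized time per update [2]. In the worst case, the bounds are $\tilde O(n^{5/2})$ randomized [3] and $\tilde O(n^{2+41/61})$ deterministic [4]. On sparse graphs none of these beats recomputation. The oracles of [5, 6] have subquadratic update time on sparse graphs, but they do not handle real weights.

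We keep the outline of [1] and prove every step of it:

- Periodically precompute paths with few edges [7, 8].
- Set aside the vertices that lie on too many of these paths [9], counting paths with degree weights [10].
- After an update, repair the broken paths with Dijkstra's algorithm [8, 10].
- Cover the paths with many edges by a small hitting set [11, 12].

Most of the proof in [1] goes into making this outline deterministic, fitting it into near-quadratic space, and allowing negative cycles.

### What is new

1. **Space.** In [1, Lemma 3.8], following [9], the paths from each source are compressed by a recursion of logarithmic depth. Every level needs a hitting set, shortcut edges and a new Bellman–Ford run. We run Bellman–Ford once and cut its parent forest at every $h$-th level (Lemma 4).

2. **Determinism.** The repaired paths are too many to write out, so [1, Theorem 3.7] simulates the greedy hitting-set algorithm approximately, with logarithmically many top trees per tree. We observe that it suffices to hit the repaired paths with *exactly* $k$ edges, for one $k\in[2h,3h)$ of our choice. For the least frequent $k$ these paths can be written out, and the ordinary greedy algorithm applies.

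3. **Negative cycles.** The compression in [1] needs simple paths, and [1, Section 3.7] sketches separate bookkeeping for walks that contain negative cycles. Lemma 4 works for arbitrary walks, so this bookkeeping disappears.

Choosing a thin level is an old device. For example, [9] uses it to find a separator for each source. The contribution here is its use in items 1 and 2. The only algorithms we use without proof are the textbook ones: Bellman–Ford, Dijkstra, and the augmentation step of the Hungarian method.

## 2. Conventions and two standard tools

Throughout, let
$$h=\lceil n^{1/5}\rceil,\qquad\text{so that}\qquad n/h\le h^4=O(n^{4/5}).$$
The graph $G-S$ is $G$ without the edges incident with $S$. A walk may repeat vertices, and a path may not.

A real number occupies one word, and we add, subtract and compare reals in constant time. Edge counts in bounds are taken to be at least 1. Tables are search trees holding only the entries that exist, and loops skip isolated vertices. Thus a Dijkstra run or a Bellman–Ford round takes $\tilde O(m)$ time even if $m<n$.

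**Ties.** As in [1], an edge of real weight $c(e)$ gets the weight $w(e)=(c(e),1)$. Pairs are added coordinatewise and compared lexicographically. The weight of a walk therefore records its number of edges, and a cycle has $w\le(0,0)$ exactly when its real weight is negative.

In a graph without negative cycles, every lightest $s$–$t$ walk is a path, which we call a *shortest path*. Its prefixes are shortest paths, and its real weight is the $s,t$-distance. **All shortest $s$–$t$ paths have the same number of edges.**

**Lemma 2 (greedy hitting set, folklore).** *Suppose we are given at most $n^2$ subsets of $V$, each of size at least $h$, as lists of total length $L$. In $\tilde O(L)$ time and $O(L)$ space we can find a set of $O((n/h)\log n)$ vertices that meets them all.*

*Proof.* Repeatedly pick a vertex that lies in the most sets not yet hit. Keep the counts in a heap, and update them when a set is first hit. By averaging, each pick hits at least an $h/n$ fraction of the remaining sets. So there are at most $(2n/h)\ln n+1$ picks. ∎

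A *potential* is a function $p:V\to\mathbb R$ with $c(uv)+p(u)-p(v)\ge0$ for every edge $uv$. It certifies that there is no negative cycle, and it lets us run Dijkstra's algorithm, forwards or backwards, in any subgraph. The next lemma is known, and [1] quotes it from [10]. We include a proof for completeness.

**Lemma 3.** *In $\tilde O(m)$ worst-case time per vertex update and $O(n+m)$ space, we can deterministically maintain whether $G$ has a negative cycle, and a potential whenever it has none.*

*Proof.* Form a bipartite graph with an edge $u^+v^-$ of cost $c(uv)$ for each edge $uv$ of $G$, and an auxiliary edge $v^+v^-$ of cost 0 for each vertex $v$. Maintain a perfect matching $M$, its cost, and numbers $a(v),b(v)$ with this invariant: every slack $\mathrm{cost}(u^+v^-)+a(u)-b(v)$ is nonnegative, and the slacks on $M$ are zero. For the edgeless graph, take the auxiliary edges and $a=b=0$.

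The cost of $M$ is $\sum_v(b(v)-a(v))$, and the auxiliary edges force each term to be at most 0. If the cost is 0, then $a=b$ is a potential. Otherwise the non-auxiliary edges of $M$ form disjoint cycles of $G$ of negative total weight.

After an update at $v$, unmatch $v^+$ and $v^-$. Raise $a(v)$ and lower $b(v)$ until all slacks are nonnegative. Then complete $M$ by at most two Hungarian steps [13]. Such a step is one Dijkstra run on the slacks. It enlarges the matching by one edge, preserves the invariant, and changes only the vertices it reaches. ∎

## 3. The walks from one source

Bellman–Ford finds the lightest walks with $O(h)$ edges from a source, but storing them may take $\Theta(nh)$ space. Keeping only the last edge of each walk takes linear space, but following these edges backwards may give walks with $\Theta(n)$ edges. We store whole walks for about $n/h$ vertices and last edges for the rest.

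**Lemma 4.** *Let $s$ be a vertex of a digraph $J$ on $V$ with at most $m_0$ edges, possibly with negative cycles. In $\tilde O(m_0h)$ time and $O(nh)$ working space we can compute*

- *a family of $q\ge 0$ vertex-disjoint negative cycles of $J$,*
- *a forest $F_s\subseteq J$ of out-trees, of depth less than $h$, with at most $n/h+q+1$ roots, and*
- *for each root $x$, an $s$–$x$ walk in $J$ with at most $3h$ edges, called its **stem**,*

*with the following property. For $t\in F_s$, let $\pi(s,t)$ be the stem of the root above $t$, followed by the forest path from that root to $t$. Then $\pi(s,s)$ has no edges, and for every $s$–$t$ path $P$ in $J$ with at most $3h$ edges,*
$$t\in F_s\quad\text{and}\quad w(\pi(s,t))\le w(P).$$

*Proof.* Ignore the edges entering $s$. Run $3h$ rounds of Bellman–Ford, keeping the table of every round. For each vertex $t$ reached, this gives a lightest $s$–$t$ walk $W_t$ among those with at most $3h$ edges. The walk $W_s$ has no edges.

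For $t\ne s$, let $ut$ be the last edge of $W_t$, and call it the *parent edge* of $t$. The rest of $W_t$ is a walk to $u$ with at most $3h$ edges, so
$$w(W_u)+w(ut)\le w(W_t).\tag{1}$$

Each vertex has at most one parent edge, so the cycles formed by parent edges are vertex-disjoint. Summing (1) around such a cycle shows that it is negative. Let $q$ be the number of these cycles, and delete one edge from each. This leaves a forest with $q+1$ roots, one of which is $s$.

Group the vertices of this forest by their depth modulo $h$. One of the $h$ groups has at most $n/h$ vertices. Delete their parent edges. The resulting forest $F_s$ has depth less than $h$ and at most $n/h+q+1$ roots.

Let the stem of each root $x$ be $W_x$. Summing (1) along the forest path from $x$ to $t$ gives $w(\pi(s,t))\le w(W_t)\le w(P)$. ∎

Each walk $\pi(s,t)$ has at most $4h$ vertices and can be listed in constant time per edge.

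## 4. One batch of updates

Fix a digraph $G_0$ on $V$ with $m_0$ edges, possibly with negative cycles, and an integer $r=O(h^2\log n)$. Call a digraph $G$ and a set $D\subseteq V$ *admissible* if
$$|D|\le r,\qquad G-D=G_0-D,\qquad G\text{ has no negative cycle}.$$

**Proposition 5.** *We can preprocess $G_0$ in $\tilde O(m_0nh)$ time so that the following holds. Given admissible $G$ and $D$, where $G$ has $m$ edges, and given a potential of $G$, we can build in $\tilde O((m_0+m)h^4)$ time an oracle that answers the queries of Theorem 1 for $G$. Building it leaves the preprocessed data unchanged. All steps are deterministic and use $O(n^2)$ space.*

### 4.1 Preprocessing

Let $\deg(t)$ be the number of edges of $G_0$ incident with $t$. We shall store walks $\pi(s,t)$. The *load* of a vertex $v$ is the sum of $\deg(t)$ over all stored walks $\pi(s,t)$ that contain $v$.

Start with $C=\emptyset$ and consider each $s\in V$ in turn. Unless $s$ is isolated in $G_0-C$, do the following.

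1. Apply Lemma 4 to $s$ in $G_0-C$. If $q>r$, abandon the preprocessing.
2. Store the walks $\pi(s,t)$ by storing $F_s$, its stems, and the weights $w(\pi(s,t))$.
3. Update the loads by listing these walks one at a time. Add to $C$ every vertex whose load exceeds $m_0h^2$.

Abandoning is harmless. If $q>r$, every set of at most $r$ vertices misses one of the $q$ negative cycles, so no admissible pair exists.

Each source takes $\tilde O(m_0h)$ time. Its forest and stems occupy $O(n+(n/h+r+1)h)=O(n)$ space.

The set $C$ only grows, so Lemma 4 gives the following for its final value.

> **(A)** If $P$ is an $s$–$t$ path in $G_0-C$ with between 1 and $3h$ edges, then $\pi(s,s)$ and $\pi(s,t)$ are stored, and $w(\pi(s,t))\le w(P)$.

One source adds at most $\sum_t\deg(t)\le 2m_0$ to each load, and at most $4h\cdot2m_0$ to the sum of all loads. A vertex gains no load once it is in $C$. Hence:

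> **(B)** Every load is at most $3m_0h^2$, and $|C|\le 8m_0hn/(m_0h^2)=8n/h$.

Next, apply Lemma 2 to the stems that have at least $h$ distinct vertices, and call the resulting set $H_0$. The stems are already written out, so this fits the time and space bounds. If $\pi(s,t)$ is a path with at least $2h$ edges, then its stem is a path with more than $h$ edges. Hence:

> **(C)** $H_0$ meets every stored walk that is a path with at least $2h$ edges.

Finally, for each vertex $v$, list the pairs $(s,x)$ with $x\in F_s$ such that either $x=v$, or $x$ is a root whose stem contains $v$. These lists are no larger in total than the forests and stems. Traversing the subtree of $x$ in $F_s$ for each listed pair finds exactly the stored walks through $v$, each at most twice. Every stored walk $\pi(s,t)$ has $\deg(t)\ge1$, so this takes $\tilde O(1+\mathrm{load}(v))$ time.

### 4.2 Building the oracle

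Let $G$ and $D$ be admissible. Call a stored walk *broken* if it meets $D$, and *intact* otherwise. Intact walks lie in $G_0-D\subseteq G$. Let $Q_s=\{t:\pi(s,t)\text{ is broken}\}$, and let $N\le n^2$ be the number of broken walks. By (B),
$$N\le\sum_s\sum_{t\in Q_s}\deg(t)\le\sum_{v\in D}\mathrm{load}(v)\le 3rm_0h^2=\tilde O(m_0h^4).\tag{2}$$
The lists of the vertices of $D$ give all nonempty sets $Q_s$ in $\tilde O(m_0h^4)$ time.

**Step 1: repair.** If $\pi(s,t)$ is intact, let $\pi'(s,t)$ denote the same walk. For $t\in Q_s$, define the *repaired* walk $\pi'(s,t)$ as a lightest $s$–$t$ walk of the following form: an intact walk $\pi(s,u)$, followed by edges of $G_0-D$ whose heads all lie in $Q_s$. Wherever $\pi'(s,t)$ does not exist, its weight is $\infty$.

For each nonempty $Q_s$, one Dijkstra run in the subgraph of $G_0-D$ induced by $Q_s$ finds all repaired walks from $s$. The initial distance of $t$ is the minimum of $w(\pi(s,u))+w(ut)$ over the edges $ut$ of $G_0-D$ with $\pi(s,u)$ intact. The run uses the potential of $G$ and inspects only edges incident with $Q_s$. By (2), all runs together take $\tilde O(m_0h^4)$ time.

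Each repaired walk is recorded as its weight, its last edge $ut$, and a pointer to $\pi'(s,u)$. It can therefore be listed in constant time per edge.

**Step 2: hit one level.** By the pigeonhole principle, there is an integer $k\in[2h,3h)$ such that at most $N/h$ repaired walks have exactly $k$ edges. Find $k$ from the recorded weights and write these walks out. Their total length is at most
$$(N/h)\cdot 3h=3N.$$
Apply Lemma 2 to those that are paths, and call the resulting set $H_1$. This takes $\tilde O(N+h)$ time and $O(n^2)$ space. Together with (C), we get:

> **(D)** $H_0\cup H_1$ meets every walk $\pi'(s,t)$ that is a path with exactly $k$ edges.

**Step 3: hubs.** Let $Z=C\cup D\cup H_0\cup H_1$, so that $|Z|=\tilde O(h^4)$. Use Dijkstra's algorithm to compute shortest-path trees in $G$ from and to every $z\in Z$. This takes $\tilde O(mh^4)$ time and $O(n|Z|)=O(n^2)$ space.

### 4.3 Queries

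Let $\delta(s,t)$ be the weight $w$ of a shortest $s$–$t$ path in $G$, or $\infty$ if there is none. A query with $s=t$ is trivial. The other queries are answered by the following formula.

**Lemma 6.** *For $s\neq t$,*
$$\delta(s,t)=\min\Big\{\,w(\pi'(s,t)),\ \min_{z\in Z}\big(\delta(s,z)+\delta(z,t)\big)\Big\}.$$

*Proof.* Every finite term on the right is the weight of an $s$–$t$ walk in $G$. So the formula holds if $t$ is unreachable from $s$, or if some shortest $s$–$t$ path meets $Z$. Assume that neither is the case.

Let $P=v_0v_1\dots v_\ell$ be a shortest $s$–$t$ path, and write $P_i=v_0\dots v_i$. Since $P$ avoids $Z$, it lies in $G_0-(C\cup D)$. We claim that
$$w(\pi'(s,v_i))\le w(P_i)\qquad\text{for }0\le i\le\min(\ell,3h).\tag{3}$$

By (A), $\pi(s,v_i)$ is stored and has weight at most $w(P_i)$. If it is intact, as it is for $i=0$, then (3) holds. Otherwise $v_i\in Q_s$. Then $\pi'(s,v_{i-1})$ followed by the edge $v_{i-1}v_i$ is a candidate for $\pi'(s,v_i)$, and (3) follows by induction.

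Suppose that $\ell>3h$. The prefix $P_k$ is a shortest path, so by (3) the walk $\pi'(s,v_k)$ is one too. It therefore has exactly $k$ edges, and by (D) it meets $Z$. Substituting it for $P_k$ in $P$ gives a shortest $s$–$t$ path that meets $Z$, contrary to our assumption.

Hence $\ell\le3h$, and (3) with $i=\ell$ proves the formula. ∎

The formula is evaluated in $\tilde O(|Z|+1)=\tilde O(n^{4/5})$ time. If the minimum is finite, the walk attaining it is a lightest walk, hence a shortest path. It is either $\pi'(s,t)$ or the concatenation of two paths in the trees of a hub. In both cases it can be listed in constant time per edge. This proves Proposition 5. ∎

## 5. Proof of Theorem 1

Run Lemma 3 throughout. Let $\Delta=h^2$, and let *time $i$* be the moment after the $i$-th update.

**Snapshots.** At times $0,\Delta,2\Delta,\dots$, copy the current graph. To obtain bounds in terms of the current $m$, we set aside vertices of high degree, an idea from [10]. While some vertex is incident with more than a $1/(4\Delta)$ fraction of the remaining edges of the copy, delete its edges from the copy and add it to a set $B$, initially empty. Call the resulting graph $G_0$.

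Each step multiplies the number of edges by less than $1-1/(4\Delta)$. So $|B|=O(\Delta\log n)$, and the snapshot takes $\tilde O(m\Delta)$ time. Any $2\Delta$ vertices are incident with at most half the edges of $G_0$. Therefore
$$m_0\le 2m\quad\text{throughout the next }2\Delta\text{ updates}.\tag{4}$$

**Background work.** Preprocess $G_0$ by Proposition 5, with $r=|B|+2\Delta=O(h^2\log n)$. Spread this work evenly over the next $\Delta$ updates, whether or not $G$ has negative cycles. By (4), the cost per update is
$$\tilde O(m_0nh/\Delta)=\tilde O(mn/h)=\tilde O(mn^{4/5}).$$

The snapshot taken at time $j\Delta$ is *active* at the times in $[(j+1)\Delta,(j+2)\Delta)$. The first snapshot is preprocessed at initialization, in $\tilde O(mn^{6/5})$ time, and is active from time 0. This time also covers inserting the initial graph into the structure of Lemma 3.

**Updates.** After each update, and at time 0, discard any previous oracle. If $G$ has a negative cycle, no queries are allowed and no oracle is needed.

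Otherwise take the active snapshot. Let $D$ consist of its set $B$ and the at most $2\Delta$ vertices updated since it was taken. Then $|D|\le r$ and $G-D=G_0-D$, so $G$ and $D$ are admissible. In particular, the preprocessing of this snapshot was not abandoned. Build the oracle of Proposition 5, using the potential from Lemma 3. By (4), this takes $\tilde O(mh^4)=\tilde O(mn^{4/5})$ time. The oracle answers all queries until the next update.

**Space.** At most two snapshots and one oracle exist at any time. Each occupies a block of $O(n^2)$ words, which is reused once its contents are discarded. ∎
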